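\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Herm}{\operatorname{Herm}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{\bf Remark}
\newtheorem{definition}[equation]{\bf Definition}

\begin{document}

\begin{center}
{\LARGE\bf The Nahm transform on quaternionic\\[2mm] Hopf surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.8\linewidth}
{\bf Abstract} \\
A quaternionic Hopf surface is a quotient of $\HH-\{0\}$ by the powers
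of a quaternion $q$; the basic example is $S^1\times S^3$ with a product
metric. We give an ADHM--Nahm construction of all unitary instantons on
these surfaces. Instantons of rank $n$ and charge $k$ without flat
summands correspond bijectively to pairs of holomorphic $k\times k$
matrices on an annulus which satisfy quadratic $q$-difference equations
on its boundary; the rank is a winding number. The strong HKT-metric of
the moduli space becomes an integral over a circle. For real $q$ we solve
the equations in charge one by theta functions, and find the moduli space
of $SU(n)$-instantons and its metric in closed form for every $n$.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Instantons and the Nahm transform}

The construction of Atiyah, Drinfeld, Hitchin and Manin (\cite{ADHM})
produces every instanton on $\R^4$ from matrices satisfying quadratic
equations. Nahm (\cite{Nahm}) adapted it to instantons which are invariant
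under translations. Versions are now known for tori (\cite{BvB}), for ALE
spaces (\cite{KN}) and for certain K3 surfaces (\cite{BBH}); see
\cite{Jardim} for a survey. All of these manifolds are hyperk\"ahler.

By Boyer's classification (\cite{Boyer}), the compact hypercomplex
4-manifolds which are not hyperk\"ahler are Hopf surfaces. The study of
their instantons goes back to Braam and Hurtubise (\cite{BH}), who
described the corresponding stable bundles of rank 2 by restricting them to
the fibres of an elliptic fibration. This was developed further in
\cite{Moraru} and \cite{BM}. These descriptions concern a holomorphic bundle
for one complex structure. The connection is then supplied by Buchdahl's
existence theorem (\cite{Buchdahl}), which gives no formula for it. As far
as we know, the problem of finding an ADHM--Nahm construction on a Hopf
surface has remained open, even for $S^1\times S^3$.

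The problem has gained interest from string theory. Moraru and Verbitsky
(\cite{MV}) proved that the instanton moduli spaces of a hypercomplex
surface carry strong HKT-metrics, with $(4,4)$-supersymmetry in the case of
$S^1\times S^3$. Witten (\cite{Witten}) studied the $\sigma$-model with this
target as a candidate dual of string theory on
$AdS_3\times S^3\times S^3\times S^1$; see also \cite{Papadopoulos}. We are
not aware of a formula for this metric in any rank or charge.

In this paper we give the construction and compute the metric. We use the
idea behind \cite{MV}: an instanton on a hypercomplex surface is holomorphic
for every induced complex structure, and the L\"ubke--Teleman gauge condition
selects the same representatives of its deformations for all of them. In
\cite{MV} this is applied to the endomorphism bundle of an instanton $E$.
We apply it to the twists of $E$ by flat line bundles, which are allowed to be
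non-unitary. For an annulus of such line bundles, the first cohomology groups
of the twists form a vector bundle which is the same for all complex
structures. For each complex structure, the two holomorphic coordinates on
the universal cover act on this bundle by commuting $q$-difference operators.
Taken together, these commutation relations are the Nahm equations.

\subsection{Nahm equations on an annulus}

Fix $q\in\C$ with $\tau:=|q|>1$, and put $q_1=q$, $q_2=\bar q$. Let
\[
X=(\C^2-\{0\})/\langle\gamma\rangle,\qquad \gamma(z_1,z_2)=(qz_1,\bar qz_2),
\]
with the metric $r^{-2}(|dz_1|^2+|dz_2|^2)$, where $r=|z|$. Since every
quaternion is conjugate to a complex number, these are all the surfaces
$(\HH-\{0\})/\langle q\rangle$. We identify a point of $\C^2$ with the
quaternion
\[
x=\begin{pmatrix} z_1&-\bar z_2\\ z_2&\bar z_1\end{pmatrix}.
\]

An {\bf instanton} is a Hermitian bundle $E$ on $X$ with an anti-self-dual
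unitary connection $\nabla$. Its {\bf charge} $k=c_2(E)$ is non-negative, and
vanishes only when $E$ is flat. Every instanton is the direct sum of a flat
bundle and an instanton without flat summands, so it is enough to describe
the latter.

Denote by $C_s$ the circle $|\lambda|=s$, and set
\[
A_+=\{1\le|\lambda|\le\tau\},\qquad A_-=\{\tau^{-1}\le|\lambda|\le1\},\qquad
A=A_+\cup A_- .
\]
A function is called holomorphic on a closed set if it is holomorphic in a
neighbourhood of it. The symbol $\dagger$ denotes the Hermitian adjoint.

\begin{definition}
A {\bf Nahm datum} of size $k\ge 1$ is a pair $b=(b_1,b_2)$ of holomorphic
$k\times k$ matrix functions on $A_+$ such that, for all $\mu\in C_\tau$,
\begin{equation}\label{nahm}
\begin{aligned}
b_1(\mu/\bar q)\,b_2(\mu)&=b_2(\mu/q)\,b_1(\mu),\\
\sum_{j=1}^2 b_j(\mu)^\dagger b_j(\mu)&=
\sum_{j=1}^2 b_j(\mu/\bar q_j)\,b_j(\mu/\bar q_j)^\dagger .
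\end{aligned}
\end{equation}
A {\bf gauge transformation} is a holomorphic map $g:A\to GL(k,\C)$ which is
unitary on $C_1$. It acts by $b_j(\mu)\mapsto g(\mu/q_j)b_j(\mu)g(\mu)^{-1}$.
\end{definition}

To a pair $b$ we associate the following holomorphic functions on $A_+$:
\[
\tilde b_j(\mu)=b_j(q_j/\bar\mu)^\dagger,\qquad
t=\begin{pmatrix} b_1&-\tilde b_2\\ b_2&\tilde b_1\end{pmatrix}.
\]
The equations \eqref{nahm} say exactly that $t^\dagger t=\ell\otimes 1_2$ on
$C_\tau$, for a $k\times k$ matrix function $\ell$.

\begin{definition}
A Nahm datum is {\bf regular} if it satisfies two conditions.

(R1) The matrix $t$ is invertible on $C_\tau$.

(R2) For $z\ne0$, no non-zero holomorphic $f:A_+\to\C^k$ satisfies
\[
(b_jf)(q_j\lambda)=z_jf(\lambda),\qquad
(\tilde b_jf)(\bar q_j\lambda)=\bar z_jf(\lambda)\qquad(\lambda\in C_1,\ j=1,2).
\]
The {\bf degree} of a datum satisfying (R1) is the winding number of
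$\det t$ along $C_\tau$.
\end{definition}

We can now state our results.

\begin{theorem}\label{main}
Let $b$ be a regular Nahm datum of size $k$ and degree $n$. For $x\neq0$,
let $E(b)_x$ be the space of holomorphic maps
$v=(v_1,v_2):A_-\to\C^k\oplus\C^k$ such that
\begin{equation}\label{fibre}
t(\mu)^\dagger\begin{pmatrix}v_1(\mu/q)\\ v_2(\mu/\bar q)\end{pmatrix}
=x^\dagger\, v(\mu/\tau^2),\qquad\mu\in C_\tau .
\end{equation}
With the metric and connection induced from $L^2(C_1,\C^{2k})$, these spaces
define an instanton $E(b)$ on $X$. The map $b\mapsto E(b)$ is a bijection from
gauge equivalence classes of regular Nahm data of size $k$ and degree $n$ to
isomorphism classes of instantons of charge $k$ and rank $n$ without flat
summands.
\end{theorem}
\begin{proof}
See section \ref{recover data}.
\end{proof}

A holomorphic variation $\dot b$ of $b$ induces a variation $\dot t$ of $t$.
We call it {\bf horizontal} if $t^\dagger\dot t$ takes values in
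$\Herm_k\otimes_\R\HH$ on $C_\tau$. This condition implies the linearisation
of \eqref{nahm}. It is preserved when $\dot t$ is multiplied on the right by a
quaternion.

\begin{theorem}\label{metric}
Let $b$ be regular, with $E(b)$ irreducible. The derivative of
$b\mapsto E(b)$ is an isomorphism of quaternionic vector spaces from the
horizontal variations onto the tangent space of the moduli space of
instantons with fixed determinant. The strong HKT-metric of this moduli space
is
\[
g_{L^2}(\dot b,\dot b)=\pi\int_0^{2\pi}
\tr\big(\dot t\,\ell^{-1}\dot t^\dagger\big)(\tau e^{i\theta})\,d\theta .
\]
\end{theorem}
\begin{proof}
See section \ref{HKT}.
\end{proof}

For $|\epsilon|=1$, let $\Theta_{n,\epsilon}$ be the space of holomorphic
functions $\vartheta$ on $\C^*$ with
$\vartheta(\tau\lambda)=\epsilon\lambda^n\vartheta(\lambda)$ and
$\vartheta(\tau/\bar\lambda)=\overline{\vartheta(\lambda)}$. These are the real
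theta functions of order $n$, and they form a real vector space of dimension $n$.

\begin{theorem}\label{charge one}
Let $q=\tau$ be real and $n\ge2$. The moduli space of irreducible
$SU(n)$-instantons of charge one on $X=S^1\times S^3$ is isomorphic, as a
hypercomplex manifold, to
\[
\{\vartheta\in\Theta_{n,\epsilon}\otimes\HH\ |\ \vartheta
\text{ has no zero on }C_1\}/\tau^{\Z}
\]
for a suitable $\epsilon$. This is a dense open subset of the Hopf manifold
$(\HH^n-\{0\})/\tau^\Z$. Its strong HKT-metric is
\[
g_{L^2}=2\pi\int_0^{2\pi}
\frac{|\dot\vartheta(e^{i\theta})|^2}{|\vartheta(e^{i\theta})|^2}\,d\theta,
\]
where $\vartheta$ is regarded as a function with values in
$\C\otimes\HH=\C^4$.
\end{theorem}
\begin{proof}
See section \ref{theta}.
\end{proof}

For $n=2$, the underlying complex manifold was described in \cite{BH}.
Theorem \ref{charge one} also answers, in the negative, a question of Buchdahl,
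Teleman and Toma on extending the metric to the compactified moduli space
(Remark \ref{no extension}).

\begin{remark}
Several of our tools are classical. The algebraic identities of section
\ref{construction} are those of ADHM theory (\cite{CG}), and the identity
\eqref{corrigan} is due to Corrigan and Osborn for finite matrices
(\cite{Osborn}). The use of a Koszul complex for all complex structures at
once follows \cite{DK}, Chapter 3. The Fourier--Laplace transform for periodic
operators is used as in \cite{Taubes}. Periodic instantons were treated as ADHM
data of infinite charge by Kraan and van Baal (\cite{KvB}), and a Nahm transform
for rotating calorons was recently given by Cork and Harland (\cite{CH}). In
those works the periodicity is an isometry of $\R^4$, whereas $\gamma$ is a
dilation. For real $q$, the equations \eqref{nahm} have the shape of the
discrete Nahm equations of Braam and Austin (\cite{BA}), with an imaginary step.
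\end{remark}

\section{Hopf surfaces and difference operators}

\subsection{Spinors on quaternionic Hopf surfaces}

Write $z_1=x_0+ix_1$, $z_2=x_2+ix_3$ and $x=\sum x_ae_a$. We view $x$ as a map
$S^+\to S^-$, where $S^\pm=\C^2$. Then $\gamma x=Qx$ with
$Q=\operatorname{diag}(q,\bar q)$, and the hypercomplex structure $I,J,K$ of $X$
is given by right multiplication. For every $2\times2$ matrix $M$ we have
\begin{equation}\label{clifford}
\sum_a e_ae_c^\dagger e_a=-2e_c,\qquad
\sum_a e_aMe_a^\dagger=\sum_a e_a^\dagger Me_a=2\tr M .
\end{equation}
Put $s\wedge s'=s_1s_2'-s_2s_1'$. If $M$ is a quaternion, then
$s\wedge Ms'=(M^\dagger s)\wedge s'$.

Let $E$ be an instanton. We pull it back to $\R^4-\{0\}$ and use the flat
metric there. The Dirac operators $D=\sum e_a\nabla_a$ on $S^+\otimes E$ and
$D^*=-\sum e_a^\dagger\nabla_a$ on $S^-\otimes E$ satisfy
$D^*D=\Box:=\nabla^*\nabla$, by anti-self-duality. A section $\psi$ of
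$S^-\otimes E$ is {\em harmonic} if $D^*\psi=0$. We identify $\psi$ with the
form $\psi_1d\bar z_1+\psi_2d\bar z_2$. Then
\begin{equation}\label{dolbeault}
D(u,0)=2\db u,\qquad
D^*\psi=-2\big(\nabla_{z_1}\psi_1+\nabla_{z_2}\psi_2,\
\nabla_{\bar z_1}\psi_2-\nabla_{\bar z_2}\psi_1\big).
\end{equation}
The deck transformation acts on sections of $S^-\otimes E$ by
\[
(U\psi)(x)=\tau^{-3}Q\,\psi(\gamma^{-1}x).
\]
This operator is unitary on $L^2$, preserves harmonic spinors, and satisfies
$z_jU=q_jUz_j$.

\begin{remark}\label{rotation}
Let $\kappa$ be a unit quaternion. The change of coordinates $x\mapsto x\kappa$
commutes with $\gamma$ and replaces $D$ by $D\kappa$. It therefore changes
neither the harmonic spinors nor the image of $D$. The first column of
$x\kappa$ gives holomorphic coordinates for another induced complex structure.
So whatever we prove using $z_1,z_2$ and $\db$ holds for every induced complex
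structure, with the same space of harmonic spinors.
\end{remark}

A section $u$ of $E$ is {\em homogeneous} with multiplier $\nu$ if
$u\circ\gamma=\nu u$. Its {\em degree} is the number $d$ with $|\nu|=\tau^d$.
If $U\psi=\lambda\psi$, then the components of $\psi$ are homogeneous of degree
$d$, where $|\lambda|=\tau^{-2-d}$.

For $d_1\le d_2$, let $W[d_1,d_2]$ be the space of smooth sections $u$ of $E$,
or of $S^\pm\otimes E$, such that $r^{m-d}|\nabla^mu|$ is bounded on
$\R^4-\{0\}$ for all $m\geq0$ and all $d$ in some neighbourhood of
$[d_1,d_2]$. Multiplication by $x_a$ shifts the interval by $1$, and
differentiation shifts it by $-1$.

\subsection{From Nahm data to instantons}\label{construction}

We give each circle $C_s$ its invariant probability measure. Let
$\cH=L^2(C_1,\C^k)$, and let $\cD$ be the Hardy space of $A_+$, consisting of the
series $\sum f_m\lambda^m$ with $\sum(1+\tau^{2m})|f_m|^2<\infty$. We have
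$\cD\subset\cH\subset\cD^*$, where $\cD^*$ is the antidual of $\cD$. A pair $b$
defines operators $\cD\to\cH$ by
\begin{equation}\label{operators}
(B_jf)(\lambda)=(b_jf)(q_j\lambda),\qquad
(B_j^*f)(\lambda)=(\tilde b_jf)(\bar q_j\lambda).
\end{equation}
Moving the contour across $A_+$ shows that
$\langle B_jf,f'\rangle=\langle f,B_j^*f'\rangle$ for $f,f'\in\cD$. Hence
\[
T:=\begin{pmatrix}B_1&-B_2^*\\B_2&B_1^*\end{pmatrix}=\sum_a T_a\otimes e_a
\]
with $T_a$ symmetric on $\cD$. By duality, $T_a$ also maps $\cH$ to $\cD^*$.
Note that $Tf=\rho(tf)$, where
$(\rho y)(\lambda)=(y_1(q\lambda),y_2(\bar q\lambda))$ is a unitary map from
$L^2(C_\tau,\C^{2k})$ to $\cH\otimes S^-$. Set
\[
\Delta_x=T-x=\sum_a Y_a\otimes e_a:\ \cD\otimes S^+\to\cH\otimes S^-,
\qquad Y_a=T_a-x_a .
\]
If $b$ is a Nahm datum, then $t^\dagger t=\ell\otimes1$ and the symmetry of the
$T_a$ give $\Delta_x^\dagger\Delta_x=L_x\otimes 1$, where $L_x:\cD\to\cD^*$ is
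defined by
\begin{equation}\label{L}
\langle L_xf,f'\rangle=\langle\ell f,f'\rangle_{C_\tau}
-2\sum_a x_a\langle T_af,f'\rangle+r^2\langle f,f'\rangle .
\end{equation}

\begin{lemma}\label{fredholm}
Let $b$ be a Nahm datum of degree $n$ satisfying {\rm (R1)}, and let $x\ne0$.

(i) The operator $\Delta_x$ is Fredholm of index $-n$.

(ii) Its kernel consists of functions holomorphic on $A$. Condition {\rm (R2)}
holds if and only if $\Delta_x$ is injective for all $x\ne0$.

(iii) The orthogonal complement of its image is $E(b)_x$. For $1\le r\le\tau$,
every $v\in E(b)_x$ is holomorphic and bounded by a constant times $\|v\|$ on a
neighbourhood of $A_-$. The constant and the neighbourhood do not depend on $x$.
\end{lemma}
\begin{proof}
(i) Split $\cD=\cD_+\oplus\cD_-$ into non-negative and negative powers of
$\lambda$. The restriction maps from $\cD_+$ to $L^2(C_1)$ and from $\cD_-$ to
$L^2(C_\tau)$ are compact, and so is the Hankel operator of $t$. Modulo compact
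operators, $\Delta_x$ is therefore the direct sum of the invertible operator
$-x$ on negative powers and of $\rho$ composed with the Toeplitz operator of $t$
on non-negative powers. The index of this Toeplitz operator is minus the winding
number of $\det t$ (\cite{GK}).

(ii) Two Hardy functions on opposite sides of a circle with the same boundary
values continue each other, since they have the same Laurent coefficients.
Suppose that $xf=\rho(tf)$ on $C_1$. The right side is a Hardy function on
$A_-$, so $f$ extends to the interior of $A$. The equation
$f=t^{-1}\rho^{-1}(xf)$ then continues $f$ across $C_\tau$, and the original
equation continues it across $C_{1/\tau}$. Since
$\Delta_x^\dagger\Delta_x=L_x\otimes1$, the kernel of $\Delta_x$ is
$\ker L_x\otimes S^+$, and $\ker L_x$ consists of the functions excluded in (R2).

(iii) A vector $v\in\cH\otimes S^-$ is orthogonal to the image if and only if
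$\langle f,t^\dagger\rho^{-1}v\rangle_{C_\tau}=\langle f,x^\dagger v\rangle$ for
all monomials $f$. Comparing Fourier coefficients, this means that $v$ is a Hardy
function on $A_-$ which satisfies \eqref{fibre}. Now $t(\mu)^\dagger$ has the
invertible holomorphic extension $t(\tau^2/\bar\mu)^\dagger$ near $C_\tau$. The
left side of \eqref{fibre} is thus holomorphic just inside $C_\tau$, and the right
side just outside. So the equation continues $v$ across both boundary circles of
$A_-$, with the stated bounds.
\end{proof}

For the rest of this section $b$ is regular. Then $L_x$ has an inverse
$F=F_x:\cD^*\to\cD$, and the orthogonal projection onto $E(b)_x$ is
$P=1-\Delta F\Delta^\dagger$. It has rank $n$ and is smooth in $x$. From
\eqref{operators} we obtain
\begin{equation}\label{scaling}
\Delta_{\gamma x}\,\lambda=Q\lambda\,\Delta_x .
\end{equation}
The constant unitary operator $\Gamma=\tau^{-1}Q\lambda$ therefore maps $E(b)_x$
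onto $E(b)_{\gamma x}$. We use it to descend $E(b)$ and its connection
$\nabla=P\circ d$ to $X$. Differentiation gives
\begin{equation}\label{derivatives}
\partial_aF=2FY_aF,\qquad
\partial_aP=Pe_aF\Delta^\dagger+\Delta Fe_a^\dagger P .
\end{equation}
The curvature is $P\,dP\wedge dP\,P=P(F\,dx\wedge dx^\dagger)P$, and
$dx\wedge dx^\dagger$ is anti-self-dual. Thus {\em $E(b)$ is an instanton of rank
$n$}. A gauge transformation conjugates $T$ by a unitary operator which preserves
$\cD$ and commutes with $\lambda$. It therefore does not change the isomorphism
class of $E(b)$.

Let $R=2-2\sum Y_aFY_a$ be the partial trace of $P$ over $S^-$, and put
$\partial^2=\sum\partial_a^2$. From \eqref{derivatives} and \eqref{clifford} we get
\begin{equation}\label{laplacians}
\partial^2F=-4FRF,\qquad
\partial^2P=4\Delta FRF\Delta^\dagger-4PF-4FP .
\end{equation}
For $f\in\cH$, define sections $\varphi^f$ and $\psi^f$ of $S^-\otimes E(b)$ by
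\[
s\wedge\varphi^f=P(f\otimes s),\qquad s\wedge\psi^f=4P(Ff\otimes s)
\qquad(s\in S^-).
\]

\begin{lemma}\label{zero modes}
(i) We have $\Box\varphi^f=\psi^f$, $D^*\psi^f=0$ and
$\psi^{\lambda f}=U\psi^f$. If $f\in\cD$, then
$\psi^{T_af}=x_a\psi^f+D(e_a^\dagger\varphi^f)$.

(ii) We have $\|\psi^f\|_{L^2}=4\pi\|f\|$.

(iii) If $f$ is a Laurent polynomial, then $\varphi^f\in W[-1,0]$, and
$\psi^f\in W[-3,d]$ for $-3\le d<-1$.

(iv) The instanton $E(b)$ has no flat summand.
\end{lemma}
\begin{proof}
(i) By \eqref{derivatives},
$\nabla_a(Pw)=P(\partial_aw+e_aF\Delta^\dagger w)$ for any function $w$ with values
in $\cH\otimes S^-$. By \eqref{clifford},
\[
\sum_a\big(e_a\,\partial_aF+e_aF\Delta^\dagger e_aF\big)=0 .
\]
For constant $w$, these two formulas give $\sum\nabla_a\nabla_a(Pw)=-4PFw$, which
is the first identity. For $s\in S^+$ they give
$\sum\nabla_aP(Ff\otimes e_as)=0$, which is the second. The third follows from
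\eqref{scaling}. Finally,
\begin{align*}
s\wedge D(e_a^\dagger\varphi^f)&=\sum_c\nabla_cP(f\otimes e_ae_c^\dagger s)\\
&=\sum_{c,l}P(FY_lf\otimes e_ce_l^\dagger e_ae_c^\dagger s)
=4P(FY_af\otimes s).
\end{align*}

(ii) By continuity we may assume that $f$ is a Laurent polynomial. There is
$c>0$ such that
\[
\langle L_xf',f'\rangle\ge c\big(\|f'\|_{C_\tau}^2+r^2\|f'\|^2\big)
\qquad(f'\in\cD,\ x\ne0).
\]
This holds for $1\le r\le\tau$ by Lemma \ref{fredholm} and compactness, and then for
all $x$ by \eqref{scaling}. Take $f'=F_xf$ and put $N(x)=\langle f,f'\rangle$. We
have $N\le\|f\|\|f'\|$ and $N\le\|f\|_{C_{1/\tau}}\|f'\|_{C_\tau}$. It follows that
\begin{equation}\label{bounds}
N\le C,\qquad \|f'\|\le C\min(r^{-1},r^{-2}),\qquad\|f'\|_{C_\tau}\le Cr^{-1}.
\end{equation}
By \eqref{L}, $\|f\|^2=\langle L_xf',f\rangle=r^2N+O(r^{-1})$ as $r\to\infty$. By
\eqref{laplacians}, $|\psi^f|^2=-4\,\partial^2N$. Let $\bar N(r)$ be the spherical
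mean of $N$. Then $r^3\bar N'$ is monotone. Its limit at $0$ vanishes because $N$ is
bounded, and its limit at $\infty$ is $-2\|f\|^2$. Hence
$\int|\psi^f|^2=4\cdot2\pi^2\cdot2\|f\|^2$.

(iii) By \eqref{scaling}, $|\varphi^f(\gamma^mx)|=|\varphi^{\lambda^{-m}f}(x)|$. For
$1\le r\le\tau$, the right side is controlled by Laurent coefficients of unit vectors
of $E(b)_x$, with indices at a bounded distance from $-m$. Lemma \ref{fredholm} (iii)
and the Cauchy estimates give $|\varphi^f|\le Cr^d$ for $d$ near $[-1,0]$. The bounds
on derivatives follow from the elliptic equation $DD^*\Box\varphi^f=0$, with constants
that are uniform on the shells $\tau^m\le r\le\tau^{m+1}$ after rescaling by $\gamma^m$.
So $\varphi^f\in W[-1,0]$ and $\psi^f\in W[-3,-2]$. Moreover $|\psi^f|\le C/r$ by
\eqref{bounds}, and elliptic estimates for $D^*\psi^f=0$ finish the proof.

(iv) A flat summand gives a non-zero parallel section $v$ over $\R^4-\{0\}$. By the
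maximum principle, a harmonic function there which is bounded by $Cr^d$ with $-2<d<0$
vanishes. For a Laurent polynomial $f$, this applies to the components of
$\langle\psi^f,v\rangle$, and then to those of $\langle\varphi^f,v\rangle$. So $v(x)$
is orthogonal to every $f\otimes s$, a contradiction.
\end{proof}

\section{The Nahm transform}

\subsection{From instantons to Nahm data}

Let $E$ be an instanton of charge $k\geq1$ without flat summands.

\begin{lemma}\label{green}
The operator $\Box$ maps homogeneous sections with multiplier $\nu$ bijectively onto
those with multiplier $\nu/\tau^2$, for all $\nu$ in a neighbourhood of
$\tau^{-2}\le|\nu|\le1$. It also maps $W[d_1,d_2]$ bijectively onto
$W[d_1-2,d_2-2]$ whenever $[d_1,d_2]\subset[-2,0]$.
\end{lemma}
\begin{proof}
After conjugation by a branch of $r^{\log\nu/\log\tau}$, the operator $r^2\Box$
becomes a holomorphic family of elliptic operators of index zero on $X$. Let
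$\Box u=0$, with $u$ homogeneous of degree $d$. Then $|u|$ is subharmonic. If
$-2<d<0$, the maximum principle gives $|u|\le\delta(1+r^{-2})$ for every $\delta>0$,
so $u=0$. If $d=0$, then $|u|^2$ attains its maximum and is constant. Thus
$\nabla u=0$, and $u=0$ because $E$ has no flat summand. The operators with $d=-2$ are
the adjoints of those with $d=0$. Since invertibility is an open condition, the first
claim follows, and the inverse is holomorphic in $\nu$.

For $u\in W[d_1,d_2]$, the series $\hat u(\nu)=\sum_m\nu^{-m}u\circ\gamma^m$ is a
family of homogeneous sections which is holomorphic on
$\tau^{d_1}\le|\nu|\le\tau^{d_2}$. Conversely, the mean of such a family over a circle
does not depend on the circle, lies in $W[d_1,d_2]$, and has the given family as its
transform. This reduces the second claim to the first.
\end{proof}

Denote the inverse of $\Box$ by $G$; it acts on spinors componentwise. The operator
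\[
\Pi=1-DGD^*
\]
is defined on $W[d_1,d_2]$ for $[d_1,d_2]\subset[-3,-1]$, and on the
$\lambda$-eigenspace of $U$ for $\lambda$ near $A$. It is the projection onto harmonic
spinors along the image of $D$. Put
\[
V_\lambda=\{\psi\ |\ D^*\psi=0,\ U\psi=\lambda\psi\}.
\]
On the $\lambda$-eigenspace, $D^*$ is an elliptic operator over $X$, and it is
surjective by Lemma \ref{green}. By \eqref{dolbeault} and the Riemann--Roch theorem,
its index is $-\chi(X,E)=k$. The spaces $V_\lambda$ are the images of a holomorphic
family of projections, so they form a holomorphic bundle $V$ of rank $k$ near $A$.
For each induced complex structure, $V_\lambda$ represents the first Dolbeault
cohomology of $E$ twisted by the flat line bundle with multiplier $(\tau\lambda)^{-1}$.

\begin{lemma}
There is a holomorphic frame $\chi(\lambda):\C^k\to V_\lambda$ on $A$ which, for
$\lambda\in C_1$, is orthonormal for the $L^2$ product on $\{1\le r\le\tau\}$. It is
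unique up to a gauge transformation.
\end{lemma}
\begin{proof}
Holomorphic bundles on an annulus are trivial, so there is some frame $\chi$. The
$L^2$ product on $\{1\le r\le\tau\}$ pairs $V_\lambda$ with $V_{1/\bar\lambda}$, and the
integrand is $\gamma$-invariant. If $\psi\in V_\lambda$ is orthogonal to
$V_{1/\bar\lambda}$, then, being orthogonal to the image of $D$ as well, it is
orthogonal to the whole $1/\bar\lambda$-eigenspace and vanishes. The Gram matrix
$H(\lambda)$ of the pairing is therefore holomorphic and invertible on $A$. It is
positive definite on $C_1$.

A positive definite analytic matrix function on the circle has a factorisation
$H(\lambda)=g(1/\bar\lambda)^\dagger g(\lambda)$, with $g$ holomorphic and invertible on
the closed unit disc (\cite{GK}). This identity continues $g$ to an invertible function
on $A_+$, and $\chi g^{-1}$ is the required frame. Uniqueness is clear.
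\end{proof}

Define
\[
\Psi f=\frac1{2\pi i}\oint\chi(\lambda)f(\lambda)\frac{d\lambda}\lambda .
\]
As in Lemma \ref{green}, $\Psi$ identifies holomorphic $\C^k$-valued functions on
$\tau^{-2-d_2}\le|\lambda|\le\tau^{-2-d_1}$ with harmonic spinors in $W[d_1,d_2]$, for
$[d_1,d_2]\subset[-3,-1]$. In particular, $A_+$, $A_-$ and $A$ correspond to $[-3,-2]$,
$[-2,-1]$ and $[-3,-1]$. We have $\Psi\lambda=U\Psi$, and by Parseval's formula $\Psi$
extends to an isometric embedding of $\cH$ into $L^2$.

For $\mu$ near $A_+$, the map $\psi\mapsto\Pi(z_j\psi)$ sends $V_\mu$ to $V_{\mu/q_j}$.
Let $b_j(\mu)$ be its matrix. With $B_j$ as in \eqref{operators}, we have
$\Psi B_jf=\Pi(z_j\Psi f)$. On harmonic spinors in $W[-3,-2]$, the operators $\Pi z_j$
and $\Pi\bar z_j$ are formally adjoint, so $\Pi\bar z_j$ has matrix $\tilde b_j$. Thus
\begin{equation}\label{T}
\Psi T_af=\Pi(x_a\Psi f).
\end{equation}
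We call $b(E)=(b_1,b_2)$ the {\em Nahm transform} of $E$. If $\psi$ is harmonic, with
degrees in $[-3,-2]$, then \eqref{dolbeault} gives $D^*(z_j\psi)=(-2\psi_j,0)$, and so
\begin{equation}\label{projection}
\Pi(z_j\psi)=z_j\psi+4\db G\psi_j .
\end{equation}

\begin{lemma}
The pair $b(E)$ is a regular Nahm datum.
\end{lemma}
\begin{proof}
Let $\psi\in V_\mu$ with $\mu\in C_\tau$, so that $\psi$ has degree $-3$. By
\eqref{projection},
\[
\Pi z_1\Pi z_2\psi=\Pi\big(z_1z_2\psi+4\db(z_1G\psi_2)\big)=\Pi(z_1z_2\psi).
\]
This is symmetric in the two indices, which is the first equation of \eqref{nahm}. By
Remark \ref{rotation}, the same holds for the coordinates $z_1-\xi\bar z_2$ and
$z_2+\xi\bar z_1$, for all $\xi\in\C$. The coefficient of $\xi$ is
$\sum_j[\Pi z_j,\Pi\bar z_j]\psi=0$, which is the second equation.

To prove regularity, fix $y\in\C^2$ and put $\zeta_j=z_j-y_j$. Let $\psi$ be harmonic,
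with $\Pi(\zeta_1\psi)=\Pi(\zeta_2\psi)=0$. We claim that $\psi=0$ in each of two cases:

(a) $y=0$ and $\psi\in V_\mu$ with $\mu\in C_\tau$;

(b) $y\ne0$ and $\psi\in W[-3,-1]$.

\noindent
Case (a) says that $\ell$ is invertible, which is (R1). Case (b) then gives (R2), by
Lemma \ref{fredholm} (ii).

By \eqref{projection}, $\zeta_j\psi=\db u_j$ with $u_j=-4G\psi_j$. The section
$\zeta_1u_2-\zeta_2u_1$ is holomorphic, hence annihilated by $\Box$. It is homogeneous
of degree $0$ in case (a), and lies in $W[0,0]$ in case (b). By Lemma \ref{green} it
vanishes. So $u=u_1/\zeta_1=u_2/\zeta_2$ is smooth away from $0$ and $y$, and
$\db u=\psi$. In case (b), $u$ differs near $y$ from a smooth local solution by a
holomorphic section, so it extends over $y$ by Hartogs' theorem. Now $u$ is homogeneous
of degree $-2$, or lies in $W[-2,0]$, and $\Box u=0$ because $\psi$ is harmonic. Hence
$u=0$ and $\psi=0$.
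\end{proof}

\subsection{Recovering the instanton}

\begin{theorem}\label{completeness}
If $E$ has no flat summand and $b=b(E)$, then $E(b)\cong E$.
\end{theorem}
\begin{proof}
For $v=(v_1,v_2)$ holomorphic on $C_1$, define a section of $E$ by
\[
\sigma(v)=G\big((\Psi v_1)_2-(\Psi v_2)_1\big)\in W[0,0].
\]
Its value at $y$ is the integral of $v$ over $C_1$ against a kernel which is smooth in
$y$ and $\lambda$. We thus obtain a smooth family of bounded maps
$\sigma_y:\cH\otimes S^-\to E_y$. Since $\det Q=\tau^2$, we have
$\sigma(\Gamma v)=\sigma(v)\circ\gamma^{-1}$, so these maps restrict to a bundle map
$E(b)\to E$ over $X$. We show that it is a parallel isomorphism. Its unitary part is then
an isomorphism of instantons. Fix $y\ne0$ and put $\zeta_j=z_j-y_j$.

{\em Step 1: $\sigma_y$ vanishes on the image of $\Delta_y$.} Let $f$ be a Laurent
polynomial, $\psi=\Psi f$, $\varphi=G\psi$ and $v=\Delta_y(f,0)$. By \eqref{projection},
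\begin{align*}
(\Psi v_1)_2-(\Psi v_2)_1
&=\zeta_1\psi_2-\zeta_2\psi_1+4\nabla_{\bar z_2}\varphi_1-4\nabla_{\bar z_1}\varphi_2\\
&=\Box(\zeta_1\varphi_2-\zeta_2\varphi_1).
\end{align*}
As $\varphi\in W[-1,0]$, it follows that
$\sigma(v)=\zeta_1\varphi_2-\zeta_2\varphi_1$, which vanishes at $y$. By Remark
\ref{rotation} the same holds for $\Delta_y(0,f)$. Laurent polynomials are dense in
$\cD$, so the claim follows.

{\em Step 2: the map is parallel.} Let $v\in E(b)_y$, and put
$\alpha^j=\Psi v_j\in W[-2,-1]$. The second row of \eqref{fibre} says that
$(B_1-y_1)v_2=(B_2-y_2)v_1$ on $C_{1/\tau}$, where $B_j$ is given by the formula
\eqref{operators}. Applying $\Psi$ and \eqref{projection}, we get
\begin{equation}\label{koszul}
\zeta_1\alpha^2-\zeta_2\alpha^1=4\db\sigma(v).
\end{equation}
So $\db\sigma(v)$ vanishes at $y$. This holds for every induced complex structure, in
particular for $I$ and $-I$, and therefore $\nabla\sigma(v)$ vanishes at $y$. For a
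local section $v(y)$ of $E(b)$, Step 1 now gives
$\nabla_a\big(\sigma_yv(y)\big)=\sigma_y(\partial_av)=\sigma_y(P\partial_av)$.

{\em Step 3: injectivity.} Let $v\in E(b)_y$, and suppose that $w=4\sigma(v)$ vanishes
at $y$. Near $y$, choose $u_j$ with $\db u_j=\alpha^j$. By \eqref{koszul},
$w-\zeta_1u_2+\zeta_2u_1$ is holomorphic, and it vanishes at $y$. After adding
holomorphic sections to the $u_j$, we may assume that
\[
w=\zeta_1u_2-\zeta_2u_1
\]
near $y$. Away from $y$, this equation has the solution
$(u_1,u_2)=(-\bar\zeta_2,\bar\zeta_1)w/|\zeta|^2$. A cut-off function combines the two into
a global solution $u_j\in W[-1,0]$, with $\db u_j=\alpha^j$ near $y$.

By \eqref{koszul}, $\alpha^j-\db u_j=\zeta_j\beta$ for a $\db$-closed form
$\beta\in W[-3,-1]$ which vanishes near $y$. By \eqref{dolbeault}, $\beta-\Pi\beta=\db u$
with $u\in W[-2,0]$. Hence $\Pi(\zeta_j\Pi\beta)=\Pi(\zeta_j\beta)=\alpha^j$. Writing
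$\Pi\beta=\Psi f$, we obtain $v=\Delta_y(f,0)$. Since $v$ is orthogonal to the image of
$\Delta_y$, it is zero.

{\em Step 4: surjectivity.} The orthogonal complement $E_1$ of the image is a parallel
subbundle. By Step 1, the $E_1$-component of every $\sigma(v)$ vanishes. Applying $\Box$,
we see that the same is true of every $\Psi f$. The spaces $V_\lambda$ of $E_1$ are
therefore zero. So $E_1$ has charge zero and is flat, which forces $E_1=0$.
\end{proof}

\subsection{Recovering the Nahm datum}\label{recover data}

\begin{theorem}\label{uniqueness}
If $b$ is a regular Nahm datum of size $k$, then $E(b)$ has charge $k$, and $b(E(b))$ is
gauge equivalent to $b$.
\end{theorem}
\begin{proof}
By Lemma \ref{zero modes}, $E(b)$ is non-zero and has no flat summand. Let $k'$ be its
charge and $b'$ its Nahm transform; objects attached to $b'$ carry a prime. By Lemma
\ref{zero modes} (iii), there is a $k'\times k$ matrix function $h$, holomorphic on
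$\tau^{-1}<|\lambda|\le\tau$, such that $\psi^f=4\pi\Psi(hf)$ for constant $f$. Both sides
are continuous and turn $\lambda$ into $U$, so this holds for all $f\in\cH$. By Lemma
\ref{zero modes} (ii), $h^\dagger h=1$ on $C_1$.

For a Laurent polynomial $f$, apply $\Pi$ to the last identity of Lemma
\ref{zero modes} (i). By \eqref{T}, this gives $hT_a=T'_ah$. In particular,
\[
h(\lambda)\big(b_1(q\lambda),\,b_2(\bar q\lambda)\big)
=\big((b_1'h)(q\lambda),\,(b_2'h)(\bar q\lambda)\big)
\]
on $C_1$, and hence for $\tau^{-1}<|\lambda|\le1$. The right side is holomorphic on
$C_{1/\tau}$. By (R1) and the second equation of \eqref{nahm}, the $k\times2k$ matrix on
the left has rank $k$ there. Thus $h$ is holomorphic on $A$.

Put $h^*(\lambda)=h(1/\bar\lambda)^\dagger$. Since the $T_a$ and $T'_a$ are symmetric,
$h^*T_a'=T_ah^*$. So $p=1-hh^*$ is an orthogonal projection of $\cH'$ which preserves
$\cD'$ and commutes with the $T'_a$, hence with $F'$ and $P'$. Moreover, $h$ identifies
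$E(b)_x$ with $(1-p)E(b')_x$. By Theorem \ref{completeness}, $E(b')$ and $E(b)$ have the
same rank, so $P'p=0$. The spinors attached by $b'$ to vectors in the image of $p$
therefore vanish, and Lemma \ref{zero modes} (ii) for $b'$ gives $p=0$. Hence $k'=k$, and
$h$ is a gauge transformation taking $b$ to $b'$.
\end{proof}

The instanton $E(b)$ was constructed in section \ref{construction}, and its rank is the
degree of $b$. By Theorems \ref{completeness} and \ref{uniqueness}, the maps
$b\mapsto E(b)$ and $E\mapsto b(E)$ are inverse to each other on equivalence classes. This
proves Theorem \ref{main}. \hfill$\square$

\section{Instanton moduli spaces}

\subsection{The hypercomplex structure and the HKT-metric}\label{HKT}

Let $E$ be an irreducible instanton of rank $n$ and charge $k$. Following \cite{LT} and
\cite{MV}, the tangent space to the moduli space of instantons with fixed determinant is
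\[
\mathcal T=\{\eta\in\Omega^1(X,\mathfrak{su}(E))\ |\ d_\nabla^+\eta=0,\
\Lambda_Ld_\nabla(L\eta)=0\}.
\]
Here $L$ is an induced complex structure, and $\Lambda_L$ is contraction with its
Hermitian form. It is shown in \cite{MV} that $\mathcal T$ does not depend on $L$, that the
pointwise action of $I,J,K$ makes the moduli space hypercomplex, and that
$g_{L^2}(\eta,\eta)=-\int_X\tr(\eta\wedge*\eta)$ is a strong HKT-metric.

On the universal cover, the second condition reads $d_\nabla^*\eta=0$ for the flat metric.
After complexification, the two conditions together are given by $D^*\otimes 1_{S^+}$,
coupled to $\mathfrak{sl}(E)$. This operator is surjective, because $\Box$ is invertible on
$\gamma$-invariant sections of $\mathfrak{sl}(E)$. Hence
$\dim\mathcal T=2c_2(\operatorname{End}E)=4nk$.

Now let $E=E(b)$, and let $\dot b$ be horizontal. Write $C=\dot T$. The operator
$K=\Delta_x^\dagger C$ has the form
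\begin{equation}\label{K}
K=\sum_cK_c\otimes e_c,\qquad K_c:\cD\to\cD^*\ \text{ Hermitian}.
\end{equation}
Indeed, this is horizontality for the term $T^\dagger C$, and symmetry of the $\dot T_a$
for the term $x^\dagger C$.

\begin{lemma}\label{tangent}
The variation of the connection is the $1$-form
\[
\eta(\xi)=P\big(\xi FC^\dagger-CF\xi^\dagger\big)P,\qquad\xi\in\HH .
\]
It lies in $\mathcal T$, and the map $\dot b\mapsto\eta$ is compatible with the
quaternionic structures.
\end{lemma}
\begin{proof}
For small $s$, the cokernels of $\Delta_x+sC$ form a bundle with connection on $X$. We
identify these bundles by parallel transport in $s$. The derivative of the connection is
then $P[\dot P,dP]P$, where $\dot P=-PCF\Delta^\dagger-\Delta FC^\dagger P$. Together with
\eqref{derivatives}, this gives the formula. By \eqref{K}, $K+K^\dagger$ is scalar on $S^+$.
The self-dual part of the curvature is therefore $O(s^2)$, and $d_\nabla^+\eta=0$.

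For a quaternion $\kappa$, the variation $C\kappa$ is again horizontal, and its form is
$\xi\mapsto\eta(\xi\kappa^\dagger)$. Thus $d_\nabla^+(L\eta)=0$ for every $L$, and in
particular $\Lambda_Ld_\nabla(L\eta)=0$. Finally, the components of $\tr\eta$ are harmonic
functions bounded by a multiple of $r^{-1}$, so they vanish.
\end{proof}

\begin{lemma}\label{norm}
We have $g_{L^2}(\eta,\eta)=\pi\int_0^{2\pi}\tr M(\tau e^{i\theta})\,d\theta$, where
$M=\dot t\,\ell^{-1}\dot t^\dagger$.
\end{lemma}
\begin{proof}
We first give a meaning to the function $w=\tr\big((1+P)CFC^\dagger\big)$. Let $p_+$ and
$p_-$ be the projections onto non-negative and negative Fourier modes. Identify
$L^2(C_\tau)$ with $L^2(C_1)$ by rescaling, and $\cD$ with $\cH$ by
$f\mapsto(p_+f)(\tau\lambda)+(p_-f)(\lambda)$. Write $\equiv$ for equality modulo operators
of trace class which depend smoothly on $x$ in the trace norm.

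Restriction to $C_\tau$ is $\equiv p_+$, and restriction to $C_1$ is $\equiv p_-$. Hankel
operators with smooth symbols are of trace class, and $\rho$ commutes with $p_\pm$. Hence
\eqref{L} gives $L_x\equiv p_+\ell p_++r^2p_-$, and therefore
\[
F_x\equiv p_+\ell^{-1}p_++r^{-2}p_-,\qquad
\rho^{-1}CF_xC^\dagger\rho\equiv p_+Mp_+ .
\]
We define
\[
w(x)=\tr\big(PCF_xC^\dagger\big)+\tr\big(\rho^{-1}CF_xC^\dagger\rho-p_+Mp_+\big).
\]
Replacing $x$ by $\gamma x$ conjugates $P$ and $CFC^\dagger$ by $\Gamma$, and
$\rho^{-1}\Gamma\rho$ is multiplication by $e^{i\theta}$. Consequently
\begin{equation}\label{jump}
w(\gamma x)-w(x)=\tr\big(e^{i\theta}p_+Mp_+e^{-i\theta}-p_+Mp_+\big)
=-\frac1{2\pi}\int_0^{2\pi}\tr M\,d\theta .
\end{equation}

Next we check that, in the flat metric,
\begin{equation}\label{corrigan}
|\eta|^2:=-\sum_a\tr\eta(e_a)^2=-\tfrac12\,\partial^2w .
\end{equation}
Every trace below contains a factor of finite rank. Put $Z=PCF=\sum Z_c\otimes e_c$ and
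$\bar Z=\sum Z_c\otimes e_c^\dagger$. By \eqref{clifford},
\[
|\eta|^2=4\tr(ZRZ^\dagger)+4\re\tr(\bar ZZ).
\]
On the other hand, \eqref{derivatives} and \eqref{laplacians} give
\begin{align*}
\partial^2w={}&-4\tr\big(FRFC^\dagger(1+P)C\big)+4\tr\big(FK^\dagger FRFK\big)\\
&-8\re\tr\Big(\Big(C^\dagger F-\sum_aY_aFK^\dagger Fe_a^\dagger\Big)Z\Big).
\end{align*}
By \eqref{K} and cyclicity,
\[
\tr(FK^\dagger FRFK)=\tr(FRFK^\dagger FK)=\tr\big(FRFC^\dagger(1-P)C\big).
\]
The first line of $\partial^2w$ is therefore $-8\tr(ZRZ^\dagger)$. Since
$Z=CF-\Delta FKF$, \eqref{K} also shows that the inner bracket in the second line is
$\bar Z$. This proves \eqref{corrigan}.

With $s=\log r$, we have $r^2\partial^2=\partial_s^2+2\partial_s+\Delta_{S^3}$, where
$\Delta_{S^3}$ is the Laplacian of the unit sphere. The function $\partial_sw$ is
$\gamma$-invariant. Hence
\[
g_{L^2}(\eta,\eta)=\int_{1\le r\le\tau}r^{-2}|\eta|^2\,d^4x
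=-2\pi^2\big(w(\gamma x)-w(x)\big),
\]
and the lemma follows from \eqref{jump}.
\end{proof}

\begin{lemma}\label{index}
The horizontal variations form a real vector space of dimension at least $4nk$.
\end{lemma}
\begin{proof}
Let $\dot b$ range over pairs of Hardy functions on $A_+$. Consider the real-linear
operator sending $\dot b$ to the component of $t^\dagger\dot t$ in
$L^2(C_\tau,i\Herm_k\otimes\HH)$. If $\dot b$ lies in its kernel, then $t^\dagger\dot t$ is
analytic on $C_\tau$ by Schwarz reflection. So $\dot t$ is analytic there too, and $\dot b$
is holomorphic on $A_+$. It is thus enough to show that the index is $4nk$.

Modulo compact operators, the first block column of $\dot t$ on $C_\tau$ involves only the
non-negative modes of $\dot b$. The second involves only the negative modes, which it turns
into positive ones. We may therefore replace $\dot t$ by
$Y\operatorname{diag}(1_k,\mu1_k)$, where $Y$ is an arbitrary $2k\times2k$ Hardy function on
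the disc $|\mu|<\tau$. This is the Riemann--Hilbert problem with boundary condition
\[
Y\in(t^\dagger)^{-1}\,(\Herm_k\otimes\HH)\,\operatorname{diag}(1_k,\mu^{-1}1_k).
\]
On a disc, the problem $Y\in\Phi\,\R^m$, for a loop $\Phi$ in $GL(m,\C)$, has index $m$ plus
twice the winding number of $\det\Phi$ (\cite{MS}, Theorem C.1.10). Here $m=4k^2$ and the
winding number is $2kn-2k^2$, so the index is $4nk$.
\end{proof}

By Lemma \ref{norm}, the map $\dot b\mapsto\eta$ of Lemma \ref{tangent} is injective. By
Lemma \ref{index} it is onto $\mathcal T$. This proves Theorem \ref{metric}.
\hfill$\square$

\subsection{Instantons of charge one}\label{theta}

We now prove Theorem \ref{charge one}. Let $q=\tau$, $k=1$ and $n\ge2$. An instanton of
charge one is irreducible exactly when it has no flat summand. Write
$t=\sum\vartheta_ae_a$. A pair $b$ is then the same as a holomorphic map
$\vartheta:A_+\to\C^4$ with $\vartheta(\tau/\bar\lambda)=\overline{\vartheta(\lambda)}$.

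A $2\times2$ matrix $t$ has $t^\dagger t$ scalar exactly when it is a complex multiple of a
quaternion. Since $\vartheta(\tau\lambda)=\overline{\vartheta(\lambda)}$ on $C_1$, the
equations \eqref{nahm} and (R1) say that $\vartheta$ has no zero on $C_1$ and
\[
\vartheta(\tau\lambda)=c(\lambda)\vartheta(\lambda),\qquad\lambda\in C_1,
\]
for an analytic function $c:C_1\to C_1$. As $\det t(\tau\lambda)=c(\lambda)|\vartheta(\lambda)|^2$,
the winding number of $c$ is $n$.

A gauge transformation $g$ multiplies $c$ by $g(\lambda)^2/\big(g(\tau\lambda)g(\lambda/\tau)\big)$.
Write $c=\lambda^n\exp\big(i\sum c_m\lambda^m\big)$ and
$g=\lambda^l\exp\big(i\sum g_m\lambda^m\big)$. Then $c_m$ changes by
$(2-\tau^m-\tau^{-m})g_m$. The choice $g_m=c_m/(\tau^m+\tau^{-m}-2)$ for $m\ne0$ defines a
function holomorphic on $A$ and unitary on $C_1$. It brings $c$ to the form
$\epsilon\lambda^n$, where $\epsilon$ is a gauge invariant. So we may assume that
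$\vartheta\in\Theta_{n,\epsilon}\otimes\HH$. The remaining gauge transformations are constant
multiples of $\lambda^l$, and they multiply $\vartheta$ by $\tau^{-l}$.

Condition (R2) is automatic. Suppose that $f\ne0$ satisfies $T_af=x_af$ with $x\neq0$. Then
$\lambda^mf$ is a joint eigenvector with eigenvalue $\tau^mx$. These vectors are mutually
orthogonal, so $|f|$ is constant on $C_1$. By Lemma \ref{fredholm} (ii), $f$ is holomorphic on
$A$. Hence $f(\lambda)\overline{f(1/\bar\lambda)}$ is constant, and $f$ has no zeros on $A$.
The identity $t(\tau\lambda)=xf(\lambda)/f(\tau\lambda)$ then gives $n=0$, a contradiction.

By Theorem \ref{main}, irreducible instantons of rank $n$ and charge one thus correspond to
pairs $(\epsilon,[\vartheta])$, where $[\vartheta]$ lies in the manifold
$\mathcal M_\epsilon$ displayed in Theorem \ref{charge one}. Theta functions of order
$n\ge2$ have no common zero. The removed set is therefore a one-parameter union of linear
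subspaces of codimension $4$, and $\mathcal M_\epsilon$ is open, dense and connected.

On $C_\tau$, all elements of $\Theta_{n,\epsilon}$ are real up to one common phase factor.
Every $\dot\vartheta\in\Theta_{n,\epsilon}\otimes\HH$ is therefore horizontal. By Lemma
\ref{tangent}, the determinant of the instanton is constant on $\mathcal M_\epsilon$.
Tensoring by a flat line bundle with holonomy $e^{i\phi}$ rotates the variable $\lambda$ by
$e^{\pm i\phi}$. This multiplies $\epsilon$ by $e^{\pm in\phi}$, and the holonomy of the
determinant by $e^{in\phi}$. So the determinant is trivial for exactly one $\epsilon$.

For this $\epsilon$ we have a smooth bijection from $\mathcal M_\epsilon$ to the $SU(n)$ moduli
space. By Theorem \ref{metric}, its derivative is a quaternionic isomorphism. The formula for
the metric follows from $\ell=|\vartheta|^2$ and
$\tr(\dot t\dot t^\dagger)=2|\dot\vartheta|^2$. \hfill$\square$

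\begin{remark}\label{no extension}
Buchdahl, Teleman and Toma proved that, on a primary Hopf surface, the Donaldson--Uhlenbeck
compactification of the moduli space of $SU(2)$-instantons of charge one is a complex
manifold. They asked whether the canonical metric extends to it smoothly (\cite{BTT},
Question 3). On $S^1\times S^3$ it does not, because its torsion is unbounded.

To see this, remove the common phase factor and regard the elements of
$\Theta_{2,\epsilon}$ as real functions on $C_1$. The ratio of two basis elements is a
non-constant map from $C_1$ to $\R P^1$. So there is a basis $\alpha,\beta$ such that $\alpha$
has zeros on $C_1$, all of them simple; $\beta$ does not vanish at these. Let $\Omega$ be the
Hermitian form of $g_{L^2}$ for $I$. By Theorem \ref{charge one}, it is $2\pi$ times the
integral over $\theta$ of the pull-backs of $\pm r^{-2}(dx_0\wedge dx_1+dx_2\wedge dx_3)$ by the
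evaluation maps. At the point $\vartheta=\alpha e_0+\delta\beta e_1$, the vectors
$v_c=\beta e_c$ therefore satisfy
\begin{align*}
|v_c|^2&=2\pi\int_0^{2\pi}\frac{\beta^2\,d\theta}{\alpha^2+\delta^2\beta^2}\asymp\delta^{-1},\\
|d\Omega(v_1,v_2,v_3)|&=4\pi\delta\int_0^{2\pi}
\frac{\beta^4\,d\theta}{(\alpha^2+\delta^2\beta^2)^2}\asymp\delta^{-2}
\end{align*}
as $\delta\to0^+$. So $|d\Omega|$ grows at least like $\delta^{-1/2}$, whereas it is bounded on
any compact Hermitian manifold.
\end{remark}

\end{document}
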